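\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\para}[1]{\refstepcounter{theorem}\medskip\par\noindent{\bf\thetheorem\ #1.}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\BPn}[1]{BP\langle #1\rangle}
\newcommand{\LK}{L_{K(n)}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{center}
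Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\Large\bf Ravenel's conjecture on the chromatic filtration}
\vspace{.15cm}
\centerline{\Large\bf of Burnside rings}
\vspace{1cm}

\begin{footnotesize}
\noindent{\bf Abstract:} Ravenel conjectured that a virtual $G$-set whose marks vanish at all subgroups generated by $n$ elements is zero in the $E(n)$-local stable cohomotopy of $BG$. Szymik decided the cases $n\leq 1$. I show that the conjecture is false for every $n\geq 2$ at every prime $p$, and that it already fails in Morava $E$-theory. It remains false if the groups generated by $n$ elements are replaced by any class of $p$-groups which is closed under quotients and omits at least one group, and if the virtual $G$-set is multiplied by any fixed power of $p$.

The proof adapts Bouc's use of the Yoneda-Dress construction for rational $p$-biset functors: a relation which holds in the Burnside rings of all direct products also holds between morphisms. This leads to a complete list, for each prime and each height, of the quotient closed classes of $p$-groups for which the analogue of the conjecture is true.\par
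\end{footnotesize}

\section{Introduction}
The Segal conjecture, proved by Carlsson (\cite{carlsson}), identifies the stable cohomotopy ring $\pi^0(BG)$ of a finite group $G$ with a completion of its Burnside ring $B(G)$. Once a prime $p$ is fixed, the chromatic localizations $L_n\Sph$ of the sphere spectrum therefore define a decreasing sequence of ideals
$$I_n(G)=\Ker\big(B(G)\to (L_n\Sph)^0(BG)\big)\;.$$
Ravenel asked for a description of these kernels. He conjectured that a virtual $G$-set $x$ lies in $I_n(G)$ as soon as its number of fixed points $|x^S|$ is zero for every subgroup $S$ of $G$ generated by at most $n$ elements. I follow here the account of this conjecture given by Szymik (\cite{szymik}, Conjecture~3.2).

Szymik proved the conjecture for $n=0$, and for $n=1$ when $p$ is odd. He also showed that the Klein four group is a counterexample for $n=1$ and $p=2$. He left open the heights $n\geq 2$, and to my knowledge they have remained open. As he observed, the generalized characters of Hopkins, Kuhn and Ravenel (\cite{hkr}) vanish on the virtual $G$-sets in question. But these characters do not see torsion, which cannot be excluded in view of the examples of Kriz and Lee (\cite{kriz}, \cite{krizlee}).

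This paper settles all the remaining cases (Corollary~\ref{ravenel}): the conjecture is false for every $n\geq 2$ and every $p$. It cannot be repaired by allowing more generators. Indeed, given any non trivial $p$-group $H$ and any integer $r\geq 1$, there are two transitive sets for some $p$-group, which are isomorphic on every subgroup not having $H$ as a quotient, and whose difference has order at least $p^r$ in the Morava $E$-theory of each height $n\geq 2$ (Theorem~\ref{main}). So the situation at odd primes changes completely after height one. At height one the cyclic groups are enough, and from height two on, no quotient closed class smaller than the class of all $p$-groups is enough.

The idea comes from Bouc's paper \cite{bouc}. He shows that a $p$-biset functor is rational exactly when one element $\delta$ of a Burnside ring acts by zero on all its Yoneda-Dress shifts $G\mapsto F(G\times L)$, and that $F$ then factors through the quotient of the biset category by the ideal generated by $\delta$. In this way, a relation between elements becomes a relation between morphisms. Ravenel's conjecture is also a statement about all groups at once, so it can be applied to products $G\times L$. I do not use a biset functor structure on Morava $E$-theory: the one step of Bouc's argument which needs a deflation is replaced by the $K(n)$-local self duality of $BL$. The conjecture then predicts that two homomorphisms $G\to L$ which are conjugate on every subgroup generated by $n$ elements have the same effect in $E$-theory. This prediction can be tested on Schur multipliers, with no computation of the $E$-theory of any group.

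Section~\ref{recall} fixes the notation, and records that the conjecture is true up to finite index. Section~\ref{shift} carries out the passage from elements to morphisms (Theorem~\ref{yoneda}). In Section~\ref{schur}, I show that the effect of a stable map on $E$-theory of height at least 2 determines its effect on Schur multipliers (Theorem~\ref{h3}). The counterexamples are built in Section~\ref{examples}. Section~\ref{classes} completes the case $p=2$, $n=1$, and gives the classification (Theorem~\ref{classification}).

\section{Burnside rings and the Segal map}\label{recall}
Throughout, $p$ is a prime and groups denoted by a single letter are finite. Cohomology is unreduced, and $BG_+$ also denotes the suspension spectrum of $BG$ with a disjoint base point. The space $BG$ is given a CW structure with finite skeleta.

\begin{notation}
For $x\in B(G)$ and $S\leq G$, the {\em mark} of $x$ at $S$ is the virtual number of fixed points $|x^S|$. If $\cC$ is a class of $p$-groups, closed under isomorphism, set
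$$J_\cC(G)=\{x\in B(G)\mid |x^S|=0\ \text{for all}\ S\leq G\ \text{with}\ S\in\cC\}\;.$$
Let $\cG_n$ be the class of $p$-groups generated by at most $n$ elements, and $\cA_n$ the class of abelian groups in $\cG_n$.
\end{notation}
For a $p$-group $G$, the ideal $J_{\cG_1}(G)$ is the kernel of the map from $B(G)$ to the rational representation ring. It is denoted by $K(G)$ in \cite{bouc}.

\para{The Segal map} Sending $G/U$ to the transfer $\tr_U^G(1)$ defines a ring homomorphism $\sigma:B(G)\to\pi^0(BG)$. It commutes with pullback along any group homomorphism, and it takes induction to transfer. If $R$ is a ring spectrum, composing with the unit of $R$ gives
$$\sigma_R:B(G)\to R^0(BG)\;.$$
Thus $I_n(G)$ is the kernel of $\sigma_R$ for $R=L_n\Sph$.

\para{Chromatic notation} Let $BP$ be the Brown-Peterson spectrum, with Hazewinkel generators $v_1,v_2,\ldots$ Let $\BPn{n}$ be its truncation, with coefficient ring $\Z_{(p)}[v_1,\ldots,v_n]$, so that $\BPn{0}=H\Z_{(p)}$. For $n\geq 1$, set $E(n)=v_n^{-1}\BPn{n}$, and let $L_n$ denote localization with respect to $E(n)$. The functor $L_0$ is rationalization. Let $K(n)$ be Morava $K$-theory, and $E_n$ be Morava $E$-theory, with
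$$E_n^*=W(\mathbb{F}_{p^n})[[u_1,\ldots,u_{n-1}]][u^{\pm1}]\;.$$
The map $BP^*\to E_n^*$ sends $v_i$ to $u_iu^{p^i-1}$ for $i<n$, to $u^{p^n-1}$ for $i=n$, and to 0 for $i>n$. Since $E_n$ is $K(n)$-local, its unit factors as $\Sph\to L_n\Sph\to \LK\Sph\to E_n$.

\begin{definition}\label{sufficient}
A class $\cC$ of $p$-groups is {\em $n$-sufficient} if $J_\cC(G)\subseteq I_n(G)$ for every $p$-group $G$.
\end{definition}
Restriction to a Sylow $p$-subgroup is injective on $(L_n\Sph)^0(BG)$, so the inclusion then holds for all finite groups. Hence Ravenel's conjecture at the prime $p$ and the height $n$ is the assertion that $\cG_n$ is $n$-sufficient.

\para{Elements with only one mark}\label{epsilon} Let $H$ be a $p$-group, with Frattini subgroup $\Phi(H)$. Set
$$\varepsilon_H=\sum_{j\geq 0}(-1)^jp^{(j-1)(j-2)/2}\sum_{\substack{\Phi(H)\leq U\leq H\\ |H:U|=p^j}}H/U\;\in B(H)\;.$$
Let $S\leq H$, and write $|H:S\Phi(H)|=p^e$. The mark of $H/U$ at $S$ is $|H:U|$ if $S\leq U$, and 0 otherwise. In terms of Gaussian binomial coefficients, this gives
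$$|\varepsilon_H^S|=p\sum_{j=0}^e(-1)^jp^{j(j-1)/2}\binom{e}{j}_{\!p}=p\prod_{i=0}^{e-1}(1-p^i)\;.$$
So the mark of $\varepsilon_H$ is $p$ at $H$, and 0 at every proper subgroup. When $H$ is elementary abelian of rank 2, this is the element $\varepsilon$ of \cite{bouc}, and up to sign it is Szymik's counterexample for $p=2$.

\medskip
The next statement is a consequence of standard results. It shows that the conjecture is a question about torsion.
\begin{proposition}\label{index}
Let $G$ be a $p$-group, and $n\geq 1$. Then
$$I_n(G)\subseteq\Ker\sigma_{E_n}\subseteq J_{\cA_n}(G)\;,$$
and $J_{\cA_n}(G)/I_n(G)$ is a finite $p$-group.
\end{proposition}
\begin{proof}
The first inclusion is clear. By Theorems~C and~D of \cite{hkr}, the ring $E_n^0(BG)[1/p]$ embeds in a ring of functions on commuting $n$-tuples of $G$, with values in a $\Q$-algebra, and the value of $\sigma_{E_n}(x)$ on a tuple is the mark of $x$ at the subgroup it generates. This gives the second inclusion.

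Now let $x\in J_{\cA_n}(G)$. If $A\leq G$ is abelian, then $E_n^0(BA)$ is torsion free, so $\sigma_{E_n}(x)$ restricts to 0 on $A$. Let $F$ be the flag manifold of a faithful unitary representation of $G$. It is a finite $G$-CW complex with abelian stabilizers, and $E_n^*(BG)$ embeds in $E_n^*(EG\times_GF)$ by the projective bundle theorem. Since $x$ acts by zero on the cohomology of each layer of the skeletal filtration of $F$, the element $\sigma_{E_n}(x)$ is nilpotent.

The spectra $M$ such that a power of $x$ annihilates $M^*(BG)$ form a thick subcategory, which therefore contains all the spectra $E_n\wedge Y$. By the theorem of Hopkins and Ravenel that $L_n\Sph$ is $E_n$-nilpotent (\cite{orange}, Chapter~8), it contains $L_n\Sph$. So $x^k\in I_n(G)$ for some $k\geq 1$. As $\Q\otimes B(G)$ is a product of fields, some non zero integer multiple of $x$ lies in $x^kB(G)\subseteq I_n(G)$. Hence $J_{\cA_n}(G)/I_n(G)$ is a finitely generated torsion subgroup of the $\Z_{(p)}$-module $(L_n\Sph)^0(BG)$.
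\end{proof}

\section{Yoneda-Dress constructions and duality}\label{shift}
The Yoneda-Dress construction at a group $L$ (\cite{bouc}, Section~4) turns the functor $G\mapsto R^0(BG)$ into the functor
$$G\mapsto R^0\big(B(G\times L)\big)=[BG_+,F(BL_+,R)]\;.$$
In this section, this functor is used to recover the stable map defined by a biset from the class of its underlying $(G\times L)$-set.

\begin{notation}
If $U\leq G$ and $f:U\to L$ is a group homomorphism, set
$$\Omega_f=(G\times L)/\{(u,f(u))\mid u\in U\}\;.$$
Let $A(G,L)$ be the subgroup of $B(G\times L)$ generated by these sets, i.e. by the sets on which $L$ acts freely. Let
$$s:A(G,L)\to[BG_+,BL_+]$$
be the additive map sending $\Omega_f$ to the transfer $BG_+\to BU_+$ followed by $Bf$. Let $\Delta_L\in A(L,L)$ be the set $\Omega_f$ for $f={\rm Id}_L$.
\end{notation}

\para{Duality}\label{duality} Let $n\geq 1$, and let $R$ be $\LK\Sph$ or $E_n$. The class $\sigma_R(\Delta_L)$ is a map $BL_+\wedge BL_+\to R$. Its adjoint factors as
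$$BL_+\stackrel{\iota}{\longrightarrow}\LK(R\wedge BL_+)\stackrel{\beta}{\longrightarrow}F(BL_+,R)\;,$$
where $\iota$ is induced by the unit of $R$, and $\beta$ is $R$-linear. I will use the following known fact: {\em the map $\beta$ is an equivalence}. Indeed, by a theorem of Strickland (\cite{strickland}, Section~8), the pairing $\sigma(\Delta_L)$ makes $\LK BL_+$ its own dual in the $K(n)$-local category. This is a form of the vanishing of $K(n)$-local Tate spectra, due to Greenlees, Hovey and Sadofsky (\cite{gs}, \cite{hs}).

\medskip
The following plays the role of Theorem~5.3 and Lemma~5.4 of \cite{bouc}.
\begin{theorem}\label{yoneda}
Let $n\geq 1$, and let $x\in A(G,L)$.
\begin{enumerate}
\item The image of $x$ in $(\LK\Sph)^0\big(B(G\times L)\big)$ is zero if and only if the map $\LK s(x)$ is null.
\item If the image of $x$ in $E_n^0\big(B(G\times L)\big)$ is zero, then the map
$$s(x)^*:E_n^*(BL)\to E_n^*(BG)$$
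is zero.
\end{enumerate}
\end{theorem}
\begin{proof}
If $f:U\to L$ is a homomorphism, the pullback of $\Delta_L$ along $f\times{\rm Id}_L$ is a transitive $(U\times L)$-set, in which the graph of $f$ is the stabilizer of a point. Thus
$$\Omega_f\cong\Ind_{U\times L}^{G\times L}\,(f\times {\rm Id}_L)^*\Delta_L\;.$$
The transfer for $U\times L\leq G\times L$ is the smash product of the transfer for $U\leq G$ with the identity of $BL_+$. By linearity, it follows that
$$\sigma(x)=\sigma(\Delta_L)\circ\big(s(x)\wedge{\rm Id}\big):BG_+\wedge BL_+\to\Sph\;.$$
So for $R$ as in \ref{duality}, the adjoint of $\sigma_R(x)$ is $\beta\circ\iota\circ s(x)$. Since $\beta$ is an equivalence, one has $\sigma_R(x)=0$ if and only if $\iota\circ s(x)=0$.

For $R=\LK\Sph$, the map $\iota$ is the $K(n)$-localization of $BL_+$, and Assertion~1 follows. For $R=E_n$, any map $c:BL_+\to\Sigma^jE_n$ extends to $E_n\wedge BL_+$ by multiplication, and then to $\LK(E_n\wedge BL_+)$, because $E_n$ is $K(n)$-local. So $c$ factors through $\iota$, and $c\circ s(x)=0$ if $\sigma_{E_n}(x)=0$.
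\end{proof}

\begin{remark}
Suppose that $p$ is odd, that $n=1$, and that $G$ and $L$ are $p$-groups. By Theorem~4.4 of \cite{szymik} and Proposition~\ref{index}, Assertion~1 says that $L_{K(1)}s(x)$ is null if and only if $x\in K(G\times L)$. By Corollary~3.8 of \cite{bouc}, this means that $x$ is zero in Bouc's category $\cC_p/\delta$, whose additive functors are the rational $p$-biset functors.
\end{remark}

Two homomorphisms $f,f':G\to L$ are said to be {\em conjugate on} a subgroup $U$ of $G$ if there is $d\in L$ such that $f(u)=df'(u)d^{-1}$ for all $u\in U$.
\begin{lemma}\label{graphs}
Let $f,f':G\to L$ be homomorphisms, let $S\leq G\times L$, and let $U$ be the projection of $S$ on $G$. If $f$ and $f'$ are conjugate on $U$, then $\Omega_f$ and $\Omega_{f'}$ are isomorphic $S$-sets.
\end{lemma}
\begin{proof}
The set $\Omega_f$ is the set $L$, with action $(g,l)\cdot m=lmf(g)^{-1}$. With $d$ as above, the map $m\mapsto md$ is an isomorphism of $(U\times L)$-sets from $\Omega_f$ to $\Omega_{f'}$.
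\end{proof}

\begin{corollary}
Let $n\geq 1$, and let $\cC$ be an $n$-sufficient class which is closed under quotients. If $f,f':G\to L$ are conjugate on every subgroup of $G$ belonging to $\cC$, then $Bf$ and $Bf'$ define the same map $\LK BG_+\to\LK BL_+$.
\end{corollary}
\begin{proof}
By Lemma~\ref{graphs}, the difference $\Omega_f-\Omega_{f'}$ lies in $J_\cC(G\times L)$, hence in $I_n(G\times L)$. Now apply Theorem~\ref{yoneda}.
\end{proof}

\section{Schur multipliers}\label{schur}
It remains to find an invariant of homomorphisms which is easy to compute, and which is seen by $E_n$. For $n\geq 2$, the Schur multiplier $H^2(G;\CC^\times)\cong H^3(G;\Z)$ is such an invariant. The proof uses three classical facts.

\para{The Johnson-Wilson sequences}\label{jw} (\cite{jw}) For $n\geq 1$ there is an exact sequence
$$\BPn{n}^{k}(X)\to\BPn{n-1}^{k}(X)\stackrel{\partial}{\to}\BPn{n}^{k+2p^n-1}(X)\stackrel{v_n}{\to}\BPn{n}^{k+1}(X)\;,$$
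natural for stable maps, whose first map is compatible with the projections from $BP$. Moreover $\BPn{1}$ is a retract of $p$-local connective complex $K$-theory $ku_{(p)}$.

\para{Wilson's splitting theorem}\label{wilson} (\cite{wilson}, Section~5) If $X$ is a CW complex, and if $k\leq 2(1+p+\cdots+p^n)$, then the map $BP^k(X)\to\BPn{n}^k(X)$ is surjective.

\para{Landweber's theorems}\label{landweber} (\cite{landweber}) If $Y$ is a finite complex, then $BP^*(Y)$ has a finite filtration by subcomodules, whose quotients are shifts of the modules $BP^*/(v_0,\ldots,v_{j-1})$, where $j\geq 0$ and $v_0=p$. For $R=E(n)$ and $R=E_n$, the functor $R^*\otimes_{BP^*}-$ is exact on finitely presented comodules, and $R^*(Y)=R^*\otimes_{BP^*}BP^*(Y)$.

\begin{theorem}\label{h3}
Let $G$ and $L$ be $p$-groups, let $\theta:BG_+\to BL_+$ be a stable map, and let $n\geq 2$. If $\theta^*$ is zero on $E_n^{2p+2}(BL)$, then $\theta^*$ is zero on $H^3(L;\Z)$.
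\end{theorem}
\noindent{\it Proof.} For $p$-groups, the group $H^3(-;\Z)$ is equal to $\BPn{0}^3(B-)$. The argument follows a class from this group to $\BPn{1}$, and from there to $E_n$. Each of these two steps needs a lemma.

\begin{lemma}\label{step1}
Let $G$ be a $p$-group, and let $a\in H^3(G;\Z)$ be non zero. Then $\partial a\in\BPn{1}^{2p+2}(BG)$ has non zero restriction to some skeleton of $BG$.
\end{lemma}
\begin{proof}
The third space of the spectrum $ku$ is the infinite special unitary group, which is a retract of the infinite unitary group. So $ku^3(BG)$ embeds in $KU^1(BG)$, and this is zero by Atiyah's theorem (\cite{atiyah}, \cite{as}). The reduced homology groups of $BG$ are finite $p$-groups, and $p$ is invertible on the homotopy groups of the cofibre of $ku\to ku_{(p)}$. Hence $ku_{(p)}^3(BG)=0$ too, and $\BPn{1}^3(BG)=0$. The sequence \ref{jw}, for $n=1$ and $k=3$, now shows that $\partial a\neq 0$.

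Let $Y_m$ be the $m$-skeleton of $BG$. Its reduced rational cohomology is concentrated in degree $m$. So in each degree, the restriction map from the reduced $\BPn{1}$-cohomology of $Y_{m+1}$ to that of $Y_m$ is a rationally trivial map of finitely generated $\Z_{(p)}$-modules, and its image is finite. Thus the Mittag-Leffler condition holds, and $\BPn{1}^{2p+2}(BG)$ is the inverse limit of the groups $\BPn{1}^{2p+2}(Y_m)$.
\end{proof}

\begin{lemma}\label{step2}
Let $Y$ be a finite CW complex, and let $z\in BP^{2p+2}(Y)$ have non zero image in $\BPn{1}^{2p+2}(Y)$. Then $z$ has non zero image in $E_n^{2p+2}(Y)$, for every $n\geq 2$.
\end{lemma}
\begin{proof}
The image $z_n$ of $z$ in $\BPn{n}^{2p+2}(Y)$ is non zero, since the map $BP\to\BPn{1}$ factors through $\BPn{n}$.

Let $j\leq 2p+2$, and set $k=j-2p^n+1$. Since $n\geq 2$, one has $k\leq 2p+3-2p^2<0$. By \ref{wilson}, the map $BP^k(Y)\to\BPn{n-1}^k(Y)$ is onto, so the first map of the sequence \ref{jw} is onto. Hence multiplication by $v_n$ is injective on $\BPn{n}^j(Y)$. As $v_n$ lowers degrees, no power of $v_n$ annihilates $z_n$. So $z$ has non zero image in
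$$E(n)^*(Y)=v_n^{-1}\BPn{n}^*(Y)\;.$$

Finally, the map $E(n)^*\to E_n^*$ is injective modulo $(v_0,\ldots,v_{j-1})$ for $0\leq j\leq n$, and both quotients are zero for $j>n$. By induction on the filtration \ref{landweber}, the map $E(n)^*(Y)\to E_n^*(Y)$ is injective.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{h3}]
Suppose that $b\in H^3(L;\Z)$ satisfies $\theta^*b\neq 0$. By \ref{wilson}, for $n=1$ and $k=2p+2$, there is $y\in BP^{2p+2}(BL)$ whose image in $\BPn{1}^{2p+2}(BL)$ is $\partial b$. The image of $\theta^*y$ in $\BPn{1}^{2p+2}(BG)$ is then $\partial(\theta^*b)$. By Lemma~\ref{step1}, it is non zero on some skeleton $Y$ of $BG$. By Lemma~\ref{step2}, the class $\theta^*y$ has non zero image in $E_n^{2p+2}(Y)$. So the image of $y$ in $E_n^{2p+2}(BL)$ is not in the kernel of $\theta^*$.
\end{proof}

\begin{remark}
The classes of degree $2p+2$ in $BP$-cohomology attached to integral classes of degree 3 are well known, and so is their construction from Wilson's theorem: see Tamanoi \cite{tamanoi}. A related principle, that $K(n)$-equivalences of spaces control ordinary homology in low degrees, appears in work of Bousfield (\cite{bousfield}).
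\end{remark}

\section{Locally conjugate homomorphisms}\label{examples}
\begin{theorem}\label{main}
Let $H$ be a non trivial $p$-group, and let $r\geq 1$. There exist a $p$-group $P$ and transitive $P$-sets $\Omega$ and $\Omega'$ with the following properties:
\begin{enumerate}
\item If $S$ is a subgroup of $P$ having no quotient isomorphic to $H$, then $\Omega$ and $\Omega'$ are isomorphic $S$-sets.
\item For every $n\geq 2$, one has $p^{r-1}\sigma_{E_n}(\Omega-\Omega')\neq 0$ in $E_n^0(BP)$.
\end{enumerate}
\end{theorem}
(In this statement $BP$ is the classifying space of $P$. The Brown-Peterson spectrum will not be needed again.)

\medskip\noindent{\it Proof.} Let $D=H^r$ be the direct product of $r$ copies of $H$. Set $q=|D|$, which is a multiple of $p^r$, and let $C\leq\CC^\times$ be the group of $q$-th roots of unity. For a class $\alpha\in H^2(-;C)$, denote by $\bar\alpha$ its image in $H^2(-;\CC^\times)\cong H^3(-;\Z)$.

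If $T$ is a $p$-group, consider the complex vector space with basis $(e_t)_{t\in T}$. Let $M(T)$ be the group of its automorphisms of the form
$$e_t\mapsto c_t\,e_{gt}\;,$$
where $g\in T$ and $c_t\in C$ for all $t\in T$. This is the regular wreath product $C\wr T$. It contains $C$ as the central subgroup of scalar matrices. Set $W(T)=M(T)/C$. This is a $p$-group, with a natural projection onto $T$. Let
$$\omega_T\in H^2\big(W(T);C\big)$$
be the class of the central extension $M(T)\to W(T)$.

This construction will be used twice: first to get a cohomology class which vanishes on many subgroups, and then to turn this class into a pair of homomorphisms.

\begin{lemma}\label{class}
Set $G=W(D)$, and $\alpha=(q/p^r)\,\omega_D\in H^2(G;C)$.
\begin{enumerate}
\item If $U\leq G$ has no quotient isomorphic to $H$, then $\alpha$ restricts to 0 in $H^2(U;C)$.
\item The class $\bar\alpha\in H^3(G;\Z)$ has order $p^r$.
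\end{enumerate}
\end{lemma}
\begin{proof}
Recall that if $\omega$ is the class of a central extension with kernel $C$, and if $\lambda$ is a homomorphism from $C$ to an abelian group, then $\lambda_*\omega=0$ if and only if $\lambda$ extends to the middle group of the extension.

Let $D'\leq D$, and let $G'$ and $M'$ be its inverse images in $G$ and $M(D)$. The elements of $M'$ permute the lines $\CC e_t$, for $t\in D'$. So the map sending the automorphism $e_t\mapsto c_te_{gt}$ to $\prod_{t\in D'}c_t$ is a homomorphism $M'\to C$. Its restriction to scalar matrices is $c\mapsto c^{|D'|}$. Hence the restriction of $\omega_D$ to $G'$ is annihilated by $|D'|$.

For Assertion~1, take for $D'$ the image of $U$ in $D$. Each of the $r$ projections of $D'$ on $H$ is a proper subgroup, so $|D'|$ divides $q/p^r$. Thus $\alpha$ restricts to 0 on $G'$, which contains $U$.

For Assertion~2, the case $D'=D$ gives $q\,\omega_D=0$. Conversely, suppose that $j\,\bar\omega_D=0$. Then $c\mapsto c^j$ extends to a homomorphism $\chi:M(D)\to\CC^\times$. For $c\in C$ and $t\in D$, let $d_t$ be the diagonal matrix which multiplies $e_t$ by $c$ and fixes the other basis vectors. These $q$ matrices are conjugate in $M(D)$, and their product is the scalar $c$. So
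$$c^j=\chi(d_1)^q=\chi(d_1^q)=1\;.$$
Thus $q$ divides $j$. It follows that $\bar\omega_D$ has order $q$, and that $\bar\alpha$ has order $p^r$.
\end{proof}

\begin{lemma}\label{pair}
Let $G$ be a $p$-group, let $\alpha\in H^2(G;C)$, and set $L=W(G)$. There are homomorphisms $f,f':G\to L$ such that $f^*\omega_G=\alpha$ and $f'^*\omega_G=0$, and which are conjugate on each subgroup $U$ of $G$ such that $\alpha$ restricts to 0 in $H^2(U;C)$.
\end{lemma}
\begin{proof}
Let $a:G\times G\to C$ be a normalized cocycle representing $\alpha$. For $g\in G$, define elements $\rho(g)$ and $\rho'(g)$ of $M(G)$ by
$$\rho(g)e_t=a(g,t)\,e_{gt}\;,\qquad\rho'(g)e_t=e_{gt}\;.$$
Then $\rho'$ is a homomorphism. The cocycle identity
$$a(h,t)\,a(g,ht)=a(g,h)\,a(gh,t)$$
gives $\rho(g)\rho(h)=a(g,h)\rho(gh)$. So $\rho$ and $\rho'$ induce homomorphisms $f$ and $f'$ from $G$ to $L$, with $f^*\omega_G=\alpha$ and $f'^*\omega_G=0$.

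Suppose that $\alpha$ restricts to 0 on $U$. Then there is a map $b:U\to C$ such that $\tilde\rho(u)=b(u)\rho(u)$ defines a homomorphism $U\to M(G)$. Choose a set $X$ of representatives of the cosets $Ut$ in $G$, and define a linear map $d$ by
$$d(e_{ut})=\tilde\rho(u)e_t\qquad(u\in U,\ t\in X)\;.$$
It is diagonal with entries in $C$, so $d\in M(G)$. For $u,v\in U$ and $t\in X$,
$$d\rho'(v)e_{ut}=\tilde\rho(vu)e_t=\tilde\rho(v)\,d\,e_{ut}\;.$$
Hence $\tilde\rho(v)=d\rho'(v)d^{-1}$, and $f$ and $f'$ are conjugate on $U$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Take $G$ and $\alpha$ as in Lemma~\ref{class}, and then $L$, $f$ and $f'$ as in Lemma~\ref{pair}. Set
$$P=G\times L\;,\qquad\Omega=\Omega_f\;,\qquad\Omega'=\Omega_{f'}\;.$$
If $S\leq P$ has no quotient isomorphic to $H$, the same is true of its projection $U$ on $G$. By Lemmas~\ref{class} and~\ref{pair}, the homomorphisms $f$ and $f'$ are conjugate on $U$. Assertion~1 follows from Lemma~\ref{graphs}.

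Now set $x=p^{r-1}(\Omega-\Omega')\in A(G,L)$, and suppose that $\sigma_{E_n}(x)=0$ for some $n\geq 2$. By Theorem~\ref{yoneda}, the stable map $s(x)=p^{r-1}(Bf-Bf')$ is zero on $E_n^*(BL)$. By Theorem~\ref{h3}, it is zero on $H^3(L;\Z)$. But
$$s(x)^*\bar\omega_G=p^{r-1}(f^*\bar\omega_G-f'^*\bar\omega_G)=p^{r-1}\bar\alpha\;,$$
which is non zero by Lemma~\ref{class}. This contradiction proves Assertion~2.
\end{proof}

\begin{remark}
The two lemmas use familiar devices. Classes in a Schur multiplier which vanish on a family of subgroups are central to Bogomolov's work on unramified Brauer groups (\cite{bogomolov}). Projective representations are a known source of homomorphisms which are conjugate on each element without being conjugate (see Larsen \cite{larsen}). Regular representations are a standard source of Gassmann triples (see e.g. \cite{sutherland}, Section~2).
\end{remark}

\begin{remark}\label{others}
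Assertion~2 of Theorem~\ref{main} holds for any ring spectrum having a unital map to some $E_n$ with $n\geq 2$. This includes $L_n\Sph$, $\LK\Sph$, their telescopic analogues, and complex cobordism.
\end{remark}

\section{The sufficient classes}\label{classes}
For $p=2$, an obstruction already exists at height one. Szymik's example extends to all non cyclic 2-groups, as a consequence of the following result.

\para{$K(1)$-local cardinalities}\label{cy} Let $p=2$. The duality \ref{duality}, followed by the projection $BG_+\to\Sph$, defines an additive map
$$\textstyle\int_G:(L_{K(1)}\Sph)^0(BG)\to\pi_0L_{K(1)}\Sph=\Z_2[\tau]/(2\tau,\tau^2)\;.$$
These maps satisfy $\int_G\circ\tr_U^G=\int_U$ (\cite{strickland}). Carmeli and Yuan (\cite{cy}) have shown that for a 2-group $U$
$$\textstyle\int_U1=1+(\log_2|U|)\,\tau\;.$$

\begin{lemma}\label{two}
Let $p=2$, and let $H$ be a non cyclic 2-group. Then $\varepsilon_H\notin I_1(H)$.
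\end{lemma}
\begin{proof}
Write $\varepsilon_H=\sum_Un_U\,H/U$ as in \ref{epsilon}, and set $j_U=\log_2|H:U|$. The sum $\sum_Un_U$ is the number of orbits of $\varepsilon_H$, which is the average of its marks at the subgroups $\langle h\rangle$, for $h\in H$. These subgroups are proper, so $\sum_Un_U=0$. By \ref{cy}, the image of $\varepsilon_H$ in $(L_{K(1)}\Sph)^0(BH)$ has integral
$$\sum_Un_U\big(1+(\log_2|H|-j_U)\tau\big)=\Big(\sum_Uj_Un_U\Big)\tau\;.$$
The integer $n_U$ is even unless $j_U$ is 1 or 2. So $j_Un_U$ is odd exactly when $U$ is a maximal subgroup of $H$. The number of these is odd, and the integral is $\tau\neq 0$.
\end{proof}

\begin{theorem}\label{classification}
Let $n\geq 1$, and let $\cC$ be a class of $p$-groups which is closed under isomorphism and quotients.
\begin{enumerate}
\item If $n=1$ and $p$ is odd, then $\cC$ is $n$-sufficient if and only if it contains all cyclic $p$-groups.
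\item If $n\geq 2$, or if $p=2$, then $\cC$ is $n$-sufficient if and only if it contains all $p$-groups.
\item If $n\geq 2$, and if $\cC$ does not contain all $p$-groups, then there is no integer $e\geq 0$ such that $p^eJ_\cC(G)\subseteq\Ker\sigma_{E_n}$ for all $p$-groups $G$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $H$ is a cyclic $p$-group which is not in $\cC$. By \ref{epsilon}, the element $\varepsilon_H$ lies in $J_\cC(H)$, but not in $J_{\cA_n}(H)$. By Proposition~\ref{index}, it does not lie in $I_n(H)$. So an $n$-sufficient class contains all cyclic $p$-groups. The converse, for $n=1$ and $p$ odd, is Szymik's theorem (\cite{szymik}, Theorem~4.4). This proves Assertion~1.

For Assertion~3, choose a $p$-group $H\notin\cC$. It can be taken non trivial, since $\cC$ is empty if it does not contain the trivial group. No group in $\cC$ has a quotient isomorphic to $H$. So Theorem~\ref{main}, with $r=e+1$, gives an element $x\in J_\cC(P)$ such that $p^e\sigma_{E_n}(x)\neq 0$.

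If $\cC$ contains all $p$-groups, then $J_\cC(G)=0$ for each $p$-group $G$, since a virtual $G$-set is determined by its marks. So $\cC$ is $n$-sufficient. Conversely, let $\cC$ be $n$-sufficient. If $n\geq 2$, it contains all $p$-groups, by Assertion~3 and Proposition~\ref{index}. If $n=1$ and $p=2$, a 2-group $H\notin\cC$ would be non cyclic by the first paragraph, and $\varepsilon_H\in J_\cC(H)$ would contradict Lemma~\ref{two}. This proves Assertion~2.
\end{proof}

\begin{corollary}\label{ravenel}
Ravenel's conjecture holds at the prime $p$ and the height $n$ if and only if $n=0$, or $n=1$ and $p$ is odd. In all other cases, the class $\cG_m$ is not $n$-sufficient for any $m$. If $m\geq n\geq 2$, then as $G$ runs through the $p$-groups, the images of $J_{\cG_m}(G)$ in
$$(L_n\Sph)^0(BG)\;,\qquad(\LK\Sph)^0(BG)\;,\qquad E_n^0(BG)$$
are finite groups of unbounded exponent.
\end{corollary}
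\begin{proof}
For $n=0$, both $J_{\cG_0}(G)$ and $I_0(G)$ are the augmentation ideal of $B(G)$. The class $\cG_1$ is the class of cyclic $p$-groups, and $\cG_m$ is closed under quotients and does not contain $(\Z/p\Z)^{m+1}$. So everything follows from Theorem~\ref{classification}, except the finiteness of the images. This follows from Proposition~\ref{index}, since $\cA_n\subseteq\cG_m$ for $m\geq n$.
\end{proof}

\begin{remark}
For $p=2$, the failure of the conjecture for $L_n\Sph$ also follows from Lemma~\ref{two}, since $I_n(H)\subseteq I_1(H)$. This shorter argument is special to the prime 2, and it says nothing about $E_n$: if $H$ is elementary abelian of rank $n+1$, then $\sigma_{E_n}(\varepsilon_H)=0$. The counterexamples given by Theorem~\ref{main} for $H=(\Z/p\Z)^{n+1}$ have derived length at most 3, but their order is very large. I do not know the smallest counterexample at an odd prime, and the method does not compute the index of $I_n(G)$ in $J_{\cA_n}(G)$ for a given group $G$.
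\end{remark}

\end{document}
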